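\documentclass[11pt]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\dd}{\mathsf d}
\newcommand{\UT}{\operatorname{UT}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{The Small Davenport Constant of Finite $p$-Groups:\\
Olson's Bound up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a group of order $p^n$ and exponent $p$, of any nilpotency class.
We show that
\[
  n(p-1)\le\dd(G)\le n(p-1)+c(n),
\]
where $c(n)$ depends only on $n$. More generally, every group of order $p^n$
and class less than $p$ satisfies $\dd(G)\le\dd(G^+)+c(n)$, where $G^+$ is the
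additive group of its Lazard Lie ring. The central step is a density theorem
for ordered products. Inserting $t$ generating sets of a subgroup $U$ into
boundedly many suitable words yields a subset of a coset of $[U,G]$ on which
no nonzero function of degree at most $At$ vanishes, for any prescribed $A$.
This lets us cancel the differences between products and sums inside the group
algebra of $G^+$, after which Olson's argument applies.
\end{abstract}

\section{Introduction}

A sequence over a finite group $G$ is a finite multiset of elements of $G$. It
is \emph{product-one-free} if no nonempty subsequence, taken in any order,
multiplies to the identity. The greatest length of such a sequence is the small
Davenport constant $\dd(G)$. If $Q$ is a direct sum of cyclic $p$-groups of
orders $q_1,\ldots,q_r$, and $J_Q$ is the augmentation ideal of $\Fp[Q]$, then
Olson \cite{Olson} showed that
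\begin{equation}\label{eq:olson}
  \dd(Q)=\sum_i(q_i-1),\qquad J_Q^{\,\dd(Q)+1}=0 .
\end{equation}
In particular $\dd(C_p^n)=n(p-1)$. One would like to know how much of this
formula survives without commutativity.

For groups of exponent $p$, recent work has concentrated on the Heisenberg
group $H_{p^3}=\UT_3(\Fp)$. Godara and Sarkar \cite{GodaraSarkar} asked whether
$\dd(H_{p^3})=3p-3$ and gave a proof for $p=3$. White \cite{White} settled
$p=5$, and Volkmann \cite{VolkmannUniform} settled all odd primes. Qu and Wang
\cite{QuWang} then found the Gao constant of $H_{p^3}$. Volkmann also
determined $\dd(H_{27}\times C_3^r)$ \cite{VolkmannProduct}, and he found
$\dd(E\times C_3^r)$ to within one for extraspecial $E$ of exponent three
\cite{VolkmannExtra}. All these groups have class two.

In arbitrary class, the best general bound known to us is Dimitrov's
\cite{Dimitrov}, which comes from the Loewy length of $\Fp[G]$. If $G$ has
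exponent $p$ and its lower central factors have orders $p^{e_1},p^{e_2},\ldots$,
it reads
\[
  \dd(G)\le(p-1)\sum_i i\,e_i .
\]
For a group of order $p^n$ the coefficient of $p-1$ can be as large as
$1+\binom n2$, whereas the standard lower bound has coefficient $n$.

We show that the lower bound is correct up to an error that does not grow with
$p$. Theorem~\ref{thm:main} states that
\[
  \dd(G)\le\dd(G^+)+c(n)
\]
for every group $G$ of order $p^n$ and class less than $p$. Here $G^+$ is the
additive group of the Lazard Lie ring. Equivalently, it is the abelian group
with the same number of elements of each order as $G$. The hypothesis on the
class is automatic when $p\ge n$. As consequences,
$\dd(G)=n(p-1)+O_n(1)$ for all groups of order $p^n$ and exponent $p$, and
\[
  \dd\bigl(\UT_r(\mathbb Z/p^k\mathbb Z)\bigr)=\binom r2(p^k-1)+O_{r,k}(1).
\]

As in \cite{VolkmannUniform}, we combine a growth statement for the products of
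the orderings of a sequence with a degree argument. In higher class we need
more than a count of these products: they must interpolate all functions up to
a large degree. Sections~\ref{sec:degree}--\ref{sec:density} prove this.
Section~\ref{sec:cancel} uses it to weight the orderings of all subsequences so
that Olson's argument loses only a constant.

\section{Degrees and dense sets}\label{sec:degree}

Fix $n\ge2$. In Sections~\ref{sec:degree}--\ref{sec:cancel}, $G$ is a $p$-group
of order at most $p^n$. The prime $p$ is assumed large in terms of $n$ and the
constants introduced below, none of which depends on $p$ or $G$.

Every group $P$ that occurs has class at most $n<p$. We use the Lazard
correspondence \cite[Chapter~10]{Khukhro} in the following form. The set $P$ is
functorially a Lie ring, with additive group $P^+$, and $g^a=ag$ for
$a\in\mathbb Z$. By the Baker--Campbell--Hausdorff (BCH) formula, a product
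$g_1\cdots g_k$ equals $g_1+\cdots+g_k$ plus a fixed $\mathbb Z_{(p)}$-linear
combination of Lie monomials of lengths $2,\ldots,n$. Subgroups are the Lie
subrings. Normal subgroups are the ideals, and they have the same cosets and
the same mutual commutators in both senses. For a power $q$ of $p$, the set
$P^q=qP^+$ of $q$th powers is therefore a normal subgroup. We write
${}^gx=gxg^{-1}$ and $[g,x]={}^gx\,x^{-1}$.

Let $J_P$ be the augmentation ideal of $\Fp[P]$. A function $f:P\to\Fp$ has
\emph{degree} at most $d$ if its linear extension annihilates $J_P^k$ for every
integer $k>d$. These functions form a space $\mathcal P_d(P)$. A set
$Y\subseteq P$ is \emph{$d$-dense} if no nonzero member of $\mathcal P_d(P)$
vanishes on $Y$. For an integer $d$ this means
\[
  \operatorname{span}(Y)+J_P^{d+1}=\Fp[P].
\]
The corresponding notions for $P^+$ are called \emph{additive}.

Degree is invariant under translations and automorphisms, so both notions make
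sense on cosets. Degree does not increase under pullback by a homomorphism, and
it is unchanged if the homomorphism is onto. By the Leibniz rule for
differences, it is subadditive under pointwise products. Images of $d$-dense
sets under surjective homomorphisms are $d$-dense, and so are Cartesian
products of $d$-dense sets.

\begin{lemma}[Low degrees]\label{lem:low}
Let $1\le d<p$, and let $\bar P=P/P^p$ have order $p^e$. Choose linear
coordinates on $\bar P^+$ adapted to the lower central series, and give weight
$w$ to those of the $w$th factor. Then $\mathcal P_d(P)$ consists of the
polynomials on $\bar P$ of weighted degree at most $d$. In particular:
\begin{enumerate}
\item[(a)] its members have additive degree at most $d$;
\item[(b)] a product of nonzero functions whose degrees sum to less than $p$ is
nonzero;
\item[(c)] $\dim\mathcal P_d(P)\le(d+1)^e$, and
$\dim\mathcal P_d(P)\ge(d/n^2)^e$ if $e\le n$.
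\end{enumerate}
\end{lemma}

\begin{proof}
Since $g^p-1=(g-1)^p$, the functions in question factor through $\bar P$. Let
$g_1,\ldots,g_e$ be the adapted basis, with weights $w_i$. In exponent $p$,
Jennings' theorem \cite{Jennings} says that the ordered products
$\prod(g_i-1)^{a_i}$ with $0\le a_i<p$ and $\sum a_iw_i\ge k$ form a basis of
$J_{\bar P}^k$. The dual basis consists of the functions
$\prod g_i^{t_i}\mapsto\prod\binom{t_i}{a_i}$. This proves the assertion in the
coordinates $t_i$.

By BCH, a linear coordinate of weight $w$ of a product is a polynomial of
weighted degree at most $w$ in the coordinates of the factors. Hence the
triangular change from the $t_i$ to linear coordinates preserves weighted
degree. Statements (a)--(c) follow because a polynomial of degree less than $p$
is determined by its values. For the last bound, count the monomials whose
exponents are all at most $d/n^2$.
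\end{proof}

\begin{lemma}[Product sets]\label{lem:product}
If $Y\ne\varnothing$ and $Y^{-1}Y$ generates $P$, then $Y$ is $1$-dense. If $Y$
is $d$-dense and $Y'$ is $d'$-dense, where $d,d'$ are integers, then $YY'$ is
$(d+d')$-dense.
\end{lemma}

\begin{proof}
A function of degree at most one is a constant plus a homomorphism, which gives
the first claim. For $a\le d$ and $a'\le d'$, the spans of $Y$ and $Y'$ contain
representatives for $J_P^a/J_P^{a+1}$ and $J_P^{a'}/J_P^{a'+1}$. Thus
$J_P^{k}\subseteq\operatorname{span}(YY')+J_P^{k+1}$ for all $k\le d+d'$.
\end{proof}

Results on product sets will also be applied to subsets $Y_s$ of cosets $Ku_s$
of a normal subgroup $K$. For this purpose one replaces $Y_s$ by
\begin{equation}\label{eq:normalize}
  (u_1\cdots u_{s-1})\,Y_s\,(u_1\cdots u_s)^{-1}\subseteq K,
\end{equation}
which only translates the product set.

\begin{lemma}[Word maps]\label{lem:word}
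Let $\Gamma$ be a finite $p$-group. Let $\Psi:\Gamma\to G$ be a pointwise
product of homomorphisms and constants, with values in one coset of a normal
subgroup $K$. If a function $f$ on this coset has additive degree at most $d$,
then $f\circ\Psi$ has degree at most $nd$. In particular, $f$ itself has degree
at most $nd$.
\end{lemma}

\begin{proof}
Let $k>nd$ and $\gamma_1,\ldots,\gamma_k\in\Gamma$. For $\omega\in\{0,1\}^k$
and $E\subseteq\{1,\ldots,k\}$ put $\omega_E=\prod_{i\in E}\omega_i$. By BCH,
\[
  \Psi(\gamma_1^{\omega_1}\cdots\gamma_k^{\omega_k})
  =u+\sum_{1\le|E|\le n}\omega_Ez_E ,
\]
and M\"obius inversion shows that every $z_E$ lies in $K$. Write $X^g$ for the
basis elements of $\Fp[G^+]$. The displayed value corresponds to
$X^u\prod_E\bigl(1+\omega_E(X^{z_E}-1)\bigr)$. Expand the product and take the
alternating sum over $\omega$. A term survives only if its sets $E$ cover
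$\{1,\ldots,k\}$, and then it has more than $d$ factors from $J_{K^+}$. So
$f\circ\Psi$ annihilates $(\gamma_1-1)\cdots(\gamma_k-1)$, and such products
span $J_\Gamma^k$.
\end{proof}

\section{A zero estimate}

The next lemma turns a count of cosets into density. Its proof is the
dimension-drop argument of Masser and W\"ustholz \cite{MW}; see
\cite{Huicochea} for noncommutative versions in characteristic zero.

\begin{lemma}[Zero estimate]\label{lem:zero}
Let $P$ have exponent $p$ and order $p^e>1$, and let $1\le d<p$ be an integer.
Suppose that each of $Y_1,\ldots,Y_e\subseteq P$ meets more than $d^j$ right
cosets of every subgroup of index $p^j>1$. Then $Y_1\cdots Y_e$ is $d$-dense.
\end{lemma}

\begin{proof}
Suppose that $0\ne f\in\mathcal P_d(P)$ vanishes on the product. The BCH formula
makes the affine space $\mathbf P=P^+\otimes\overline{\mathbb F}_p$ an
algebraic group. For $0\le s\le e$ put
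\[
  V_s=\{g\in\mathbf P: f(gy)=0\text{ for all }y\in Y_{s+1}\cdots Y_e\}.
\]
Translations preserve weighted degree, so these equations have degree at most
$d$. We have $1\in V_0$, $V_{s-1}Y_s\subseteq V_s$ and $\dim V_e<e$. Hence
$\dim V_{s-1}=\dim V_s=:v<e$ for some $s$.

Let $V$ be a $v$-dimensional irreducible component of $V_{s-1}$, and let
$H=\{g\in P:Vg=V\}$. For $y\in Y_s$, the set $Vy$ is a $v$-dimensional
component of $V_s$. There are at most $d^{e-v}$ such components, by B\'ezout's
inequality \cite[Example~12.3.1]{Fulton} applied to $e-v$ generic linear
combinations of the equations. So $Y_s$ meets at most $d^{e-v}$ right cosets of
$H$.

Fix $x\in V$. The equations of $V_{s-1}$, composed with $g\mapsto xg$, have
degree less than $p$ and vanish on the subspace $H^+$. They therefore vanish on
$H^+\otimes\overline{\mathbb F}_p$, and so $\dim H^+\le v$. Thus $H$ has index
$p^j$ with $j\ge e-v\ge1$, contrary to the hypothesis.
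\end{proof}

\section{Rich words}

Let $G\ne1$. Fix a subgroup $U\le G$ with normal closure $N$, and put
$K=[U,G]=[N,G]$. A \emph{packet} for $U$ is a sequence over $U$ whose terms
generate $U$. When we say that a sequence contains $t$ packets, we mean disjoint
ones. By Lemma~\ref{lem:product}, the products of the subsequences of $t$
packets, the empty one included, form a $t$-dense subset of $U$.

Fix an integer $h\ge n^2$, and set
\[
  \delta=nh(h+1)^n,\qquad R=(h+1)^{n+1}.
\]
A \emph{word} is an ordered list $\mathbf y=(y_1,\ldots,y_l)$ over $G$. It is
\emph{rich} if its prefix products $r_i=y_1\cdots y_i$, $0\le i\le l$, form an
$h$-dense subset of $G$.

The word has slots $0,\ldots,l$, where slot $i$ follows the first $i$ letters.
A \emph{filling} is a tuple $\gamma=(\gamma_0,\ldots,\gamma_l)$ in the direct
power $U^{\times(l+1)}$. Put
\[
  \pi_i(\gamma)=\gamma_0y_1\cdots\gamma_{i-1}y_i,\qquad
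  \Psi(\gamma)=\pi_l(\gamma)\gamma_l,
\]
and call $\gamma$ \emph{rich} if $\{\pi_0(\gamma),\ldots,\pi_l(\gamma)\}$ is
$h$-dense. Inserting all terms of a sequence $C$ over $U$ into the slots, in all
possible ways and orders, produces a set $\mathcal F(C)$ of fillings. If the
filling is rich, so is the word obtained. The set $\mathcal F(C)$ lies in one
coset of the normal subgroup
\[
  \Gamma=\{\gamma:\gamma_0\cdots\gamma_l\in[U,U]\},
\]
and $\Psi$ maps each coset of $\Gamma$ into a coset of $K$.

\begin{lemma}[Generic insertion]\label{lem:generic}
Let $l\ge1$.
\begin{enumerate}
\item[(a)] If $C$ contains $t$ packets, then $\mathcal F(C)$ is $t$-dense in its
coset of $\Gamma$.
\item[(b)] If $\mathbf y$ has a rich filling, there is a function $\Delta$ on
$U^{\times(l+1)}$ of degree at most $\delta$ that is nonzero only at rich
fillings and does not vanish identically on any coset of $\Gamma$.
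\end{enumerate}
\end{lemma}

\begin{proof}
(a) For disjoint sequences $C,C'$ we have
$\mathcal F(C)\mathcal F(C')\subseteq\mathcal F(C\cup C')$. By
Lemma~\ref{lem:product}, it suffices to show that
$\mathcal F(C)^{-1}\mathcal F(C)$ generates $\Gamma$ when $C$ is a packet.
Moving a term $g$ from the end of one slot to the end of another gives the tuple
with entries $g^{-1}$ and $g$ in those slots. Interchanging the last two terms
of a slot gives a commutator of two terms in that slot. Conjugating tuples of
the second kind by tuples of the first kind generates $[U,U]^{\times(l+1)}$.
Modulo this subgroup, the tuples of the first kind generate $\Gamma$.

(b) Let $(\psi_a)$ be a basis of $\mathcal P_h(G)$. Take for $\Delta$ a maximal
minor of the matrix $(\psi_a(\pi_i(\gamma)))$ that is nonzero at the given rich
filling. By Lemmas~\ref{lem:low} and~\ref{lem:word}, it has at most $(h+1)^n$
rows, and its entries have degree at most $nh$. It does not involve $\gamma_l$,
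so it takes a nonzero value on every coset of $\Gamma$.
\end{proof}

The Frattini quotient of $N$ is an $\Fp[G/N]$-module of dimension at most $n$.
It is generated by the image of $U$ and annihilated by $J_{G/N}^n$. Therefore
\begin{equation}\label{eq:generate}
  N=\langle{}^rU:r\in\mathcal R\rangle
  \quad\text{whenever $\mathcal R\subseteq G$ has $n$-dense image in $G/N$.}
\end{equation}

\begin{lemma}[Enrichment]\label{lem:enrich}
Take at least $R$ words, each of whose prefix products have $h$-dense image in
$G/N$. Concatenate them, with a letter $1$ between consecutive words. The
resulting word has a rich filling.
\end{lemma}

\begin{proof}
We claim that if $\psi\ne0$ has degree at most $d\le h$ on $G$, then any $d+1$
consecutive words can be filled so that $\psi$ is nonzero at one of the prefix
products $\pi_i$ of their concatenation.

If $\psi$ is constant on the cosets of $N$, the first word with the trivial
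filling suffices. This covers $d=0$. Otherwise, by \eqref{eq:generate}, $\psi$
is not invariant under left translation by some $v={}^{r_i}u$, where $u\in U$
and $r_i$ is a prefix product of the first word. That word has fillings with
$\Psi=r_l$ and with $\Psi=vr_l$. The function
$g\mapsto\psi(vr_lg)-\psi(r_lg)$ is nonzero and has degree at most $d-1$. Apply
induction to this function and the remaining $d$ words. One of the two fillings
of the first word then proves the claim.

Now fill the words from left to right. As long as some nonzero
$\psi\in\mathcal P_h(G)$ vanishes on all prefix products obtained so far, apply
the claim to the next $h+1$ words and to the left translate of $\psi$ by the
current product. Each round lowers the dimension of the space of such $\psi$, so
there are at most $(h+1)^n$ rounds.
\end{proof}

\section{Commutators from insertions}

Let $\mathbf y$ be a rich word and $C$ a sequence over $U$, and put
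\[
  Y=Y(\mathbf y,C)=\{\Psi(\gamma):\gamma\in\mathcal F(C)\text{ is rich}\}.
\]
We write $(YY^{-1})^k$ for the $k$-fold product set. Let
$N=N_1\ge N_2\ge\cdots$ be the lower central series of $N$. For slots
$s_1\le\cdots\le s_i$ and elements of $U$, define
\[
  \theta_1(w)=[r_{s_1},w],\qquad
  \theta_i(u_1,\ldots,u_{i-1},w)=
  \bigl[{}^{r_{s_1}}u_1,\ldots
  [{}^{r_{s_{i-1}}}u_{i-1},{}^{r_{s_i}}w]\ldots\bigr]\quad(i\ge2).
\]

\begin{lemma}[Commutator extraction]\label{lem:extract}
Let $1\le i\le n$, and suppose that $C$ contains $2^n\delta$ packets. Let
$u_1,\ldots,u_{i-1},w$ be products of subsequences of $C$ that are disjoint from
each other and from these packets. Then $(YY^{-1})^{2^n}$ contains an element
congruent to $\theta_i(u_1,\ldots,u_{i-1},w)$ modulo $N_{i+1}$.
\end{lemma}

\begin{proof}
Let $C_0$ be the union of the packets, and start from a filling
$\beta\in\mathcal F(C_0)$. Given $\omega\in\{0,1\}^{i-1}$, append the block
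$u_\nu$ to slot $s_\nu$ whenever $\omega_\nu=1$, in increasing order of $\nu$.
Next, either append the block $w$ to slot $s_i$ or put it at the very front.
Finally, put all unused terms of $C$ at the very end, in a fixed order.

This gives $2^i$ members of $\mathcal F(C)$. Each has the form $a\beta a'$ with
$a,a'$ independent of $\beta$. By Lemmas~\ref{lem:generic}(b)
and~\ref{lem:low}(b), the product of the functions
$\beta\mapsto\Delta(a\beta a')$ is nonzero on the coset containing
$\mathcal F(C_0)$, and it has degree at most $2^n\delta$. By
Lemma~\ref{lem:generic}(a), we may choose $\beta$ so that all $2^i$ fillings are
rich.

Put $b_\nu=\pi_{s_\nu}(\beta)\beta_{s_\nu}$, $v_\nu={}^{b_\nu}u_\nu$ and
$w'={}^{b_i}w$. Let $w_\omega$ be the conjugate of $w'$ by
$v_1^{\omega_1}\cdots v_{i-1}^{\omega_{i-1}}$. The quotient of the two products
belonging to $\omega$ is $w_\omega w^{-1}$, so this element lies in $YY^{-1}$.
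Since $b_\nu\equiv r_{s_\nu}\pmod N$, this settles $i=1$.

For $i\ge2$, every $w_\omega w_{\omega'}^{-1}$ lies in $(YY^{-1})^2$. By downward
induction on $\nu$, the commutator $[v_\nu,\ldots[v_{i-1},w']\ldots]$ is a
product of $2^{i-1-\nu}$ such quotients, with $\omega,\omega'$ vanishing below
the index $\nu$. Indeed, conjugation by $v_{\nu-1}$ only changes their entries
at $\nu-1$ from $0$ to $1$. For $\nu=1$ the commutator is congruent to
$\theta_i$ modulo $N_{i+1}$.
\end{proof}

The point of the next lemma is that the gain $T$ is exponential in the number
$k$ of factors.

\begin{lemma}[Central growth]\label{lem:central}
Let $K$ have exponent $p$. For an integer $\kappa\ge1$, let $h$ be sufficiently
large in terms of $n$ and $\kappa$, and put
\[
  T=2^\kappa-1,\qquad k=2^nn^4\kappa,\qquad t_0=2^n\delta+h+n .
\]
Suppose that $C$ contains $\tau+t_0$ packets, where $1\le\tau<p/T$. Then for
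every proper subgroup $H<K$ there is a normal subgroup $Z$ of $K$ with
$[Z,K]\le H$ and $|Z:Z\cap H|=p^a>1$ such that $Z\cap(YY^{-1})^k$ meets at least
$(T\tau/n^2)^a$ cosets of $Z\cap H$.
\end{lemma}

\begin{proof}
Put $K_1=K$ and $K_i=N_i$ for $i\ge2$. This is a descending series with
$[K_i,K]\le K_{i+1}$. Let $i$ be maximal with $K_i\not\le H$, and let $W$ be the
nonzero $\Fp$-space $K_i/(K_i\cap H)$. Reserve $2^n\delta$ packets for
Lemma~\ref{lem:extract}, and let $C_1$ be the union of $\tau$ others. We first
construct a set $\mathcal A\subseteq\Hom(U,W)$.

If $i=1$, let $\alpha(g)$ be the homomorphism $w\mapsto[g,w]$, for $g\in G$, and
put $\mathcal A=\{\alpha(r_0),\ldots,\alpha(r_l)\}$. The map $\alpha$ is nonzero
because these commutators generate $K$. Its coordinates have degree at most $n$,
because the $n$th power of the augmentation ideal of $\mathbb Z[G]$ annihilates
$N/N_2$.

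If $i\ge2$, divide $r_0,\ldots,r_l$ greedily into shortest $n$-dense segments,
each starting at the last point of the preceding one. At least $n$ segments are
completed. Otherwise the $r_s$ would be covered by $n$ sets that are not
$n$-dense, and Lemma~\ref{lem:low}(b) would contradict richness. Now
\eqref{eq:generate} and the multilinearity of commutators give slots
$s_1\le\cdots\le s_i$ for which the multilinear map $U^{\times i}\to W$ induced
by $\theta_i$ is nonzero. Choose terms $u_2,\ldots,u_{i-1}$ from separate unused
packets so that the homomorphism
\[
  \alpha:U\to\Hom(U,W),\qquad
  \alpha(u)=\theta_i(u,u_2,\ldots,u_{i-1},\,\cdot\,),
\]
is nonzero. Let $\mathcal A$ consist of the $\alpha(u)$ with $u$ a product of a
subsequence of $h$ further packets.

In both cases, Lemma~\ref{lem:extract} shows that
\begin{equation}\label{eq:cheap}
  \phi(w)\text{ has a representative in }K_i\cap(YY^{-1})^{2^n}
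\end{equation}
whenever $\phi\in\mathcal A$ and $w$ is a product of a subsequence of $C_1$. Let
$\mathcal B$ be the span of the image of $\alpha$, and let
$b=\dim\mathcal B\le n^2$. A nonzero linear form on $\mathcal B$, composed with
$\alpha$, is a nonconstant function of degree at most $n$. By
Lemma~\ref{lem:low}(b), it takes more than $h/n$ values on any $h$-dense set.
Hence $\mathcal A$ meets more than $h/n$ cosets of each proper subspace of
$\mathcal B$. Put $d_0=T(T+1)^{n^2}$ and assume $h\ge nd_0^{\,n^2}$. By
Lemma~\ref{lem:zero}, the $b$-fold sumset $\mathcal A'$ of $\mathcal A$ is
$d_0$-dense in $\mathcal B$.

The $b\kappa$ vectors obtained by multiplying a basis of $\mathcal B$ by
$1,2,\ldots,2^{\kappa-1}$ have a $T$-dense set of subset sums. This is witnessed
by a minor of the matrix that evaluates the monomials of degree at most $T$ at
the subset sums. As a polynomial in the $b\kappa$ vectors, the minor has degree
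at most $d_0$. So there are $\phi_1,\ldots,\phi_{b\kappa}\in\mathcal A'$ whose
set $\Sigma$ of subset sums is $T$-dense in $\mathcal B$.

Let $\bar Z=\sum_{\phi\in\mathcal B}\phi(U)\le W$, let $a=\dim\bar Z$, and let
$Z$ be the preimage of $\bar Z$ in $K_i$. If $g$ runs over the terms of a
packet, the linear map $(\sigma_g)\mapsto\sum_g\sigma_g(g)$ takes a power of
$\mathcal B$ onto $\bar Z$. By Lemma~\ref{lem:product}, the set
\[
  \Bigl\{\sum_{g\in C_1}\sigma_g(g):\sigma_g\in\Sigma\Bigr\}
\]
is therefore $T\tau$-dense in $\bar Z$. It has at least $(T\tau/n^2)^a$ elements
by Lemma~\ref{lem:low}(c). Each element can be written as
$\sum_\lambda\phi_\lambda(w_\lambda)$, where each $w_\lambda$ is a product of a
subsequence of $C_1$. This is a sum of $b^2\kappa\le n^4\kappa$ terms of the
form \eqref{eq:cheap}.
\end{proof}

\section{The order-value density theorem}\label{sec:density}

Let $\mathbf y_1,\ldots,\mathbf y_M$ be rich words, and let $C$ be a sequence
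over $U$. Insert all terms of $C$ into these words, in every way that leaves
each word rich. Let $\Omega$ be the set of products of the resulting
concatenations. It lies in one coset of $K=[U,G]$. Surplus words can be left
untouched and surplus terms can be appended at the end, so neither harms a
density statement about $\Omega$.

\begin{lemma}[Short range]\label{lem:short}
For every integer $A\ge1$ there are $h,M,m$ and $\eta>0$, depending only on $n$
and $A$, such that $\Omega$ is $At$-dense whenever $C$ contains $t$ packets and
$m\le t\le\eta p$.
\end{lemma}

\begin{proof}
The case $K=1$ is trivial. We shall have $h<p$ and $At<p$. By
Lemma~\ref{lem:low}, we may therefore pass to $G/K^p$ and assume that $K$ has
exponent $p$ and order $p^e>1$.

Put $A_1=12n^3A$ and $c_1=(2n^2)^n$. With $T$ and $k$ as in
Lemma~\ref{lem:central} and $L=\kappa^3$, choose $\kappa$ so large that
\begin{equation}\label{eq:kappa}
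  c_1\Bigl(1-\frac1{4k^2}\Bigr)^L<A_1^{-n},\qquad
  \frac{2c_1n^2L}{T}<A_1^{-n}.
\end{equation}
Take $h$ and $t_0$ from that lemma, and set
\[
  m=6n^3Lt_0,\qquad \tau=\Bigl\lfloor\frac t{6n^3L}\Bigr\rfloor\ge t_0,
  \qquad d=L\tau .
\]
Then $A_1d\ge At$. Choose $\eta$ so small that $T\tau<p$ and $A_1d<p$.

\emph{Step 1: degree $d$.} Give $nd+t_0$ packets to each of $n+1$ words, and let
$Y_1,\ldots,Y_{n+1}$ be the corresponding sets $Y(\mathbf y,C)$. We claim that
their product is $d$-dense.

Translate the coset of fillings of the $s$th word to its group $\Gamma_s$, and
normalize as in \eqref{eq:normalize}. Then $\Psi$ becomes a map
$\xi_s:\Gamma_s\to K$. By Lemmas~\ref{lem:word} and~\ref{lem:low}, its
coordinates are polynomials of weighted degree at most $n$ on $\bar\Gamma_s$. By
Lemma~\ref{lem:central}, the quotients $xx'^{-1}$ of its values generate $K$.

Extend these polynomial maps to $\overline{\mathbb F}_p$. Let $V_s$ be the
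Zariski closure of the image of $\xi_1\cdots\xi_s$, with $V_0=\{1\}$. These
varieties are irreducible, and $V_{s-1}x\subseteq V_s$ for each value $x$ of
$\xi_s$. Since $e\le n$, there is an $s\le n+1$ with $\dim V_{s-1}=\dim V_s$.
For this $s$ all the inclusions are equalities, so $V_{s-1}$ is invariant under
right translation by $K$. It contains a point of $K$, hence all of $K$.
Consequently $K\subseteq V_{n+1}$.

For $0\ne f\in\mathcal P_d(K)$, the polynomial $f(\xi_1\cdots\xi_{n+1})$ is
therefore nonzero, and it has weighted degree at most $nd$. Multiply it by the
functions $\Delta$ of the $n+1$ words. The result is nonzero of degree at most
$nd+(n+1)\delta\le nd+t_0<p$. By Lemma~\ref{lem:generic}(a), it is nonzero at
some tuple of available fillings. This proves the claim.

\emph{Step 2: a well-spread measure.} Choose a subset of $Y_1\cdots Y_{n+1}$
whose evaluations form a basis of the dual of $\mathcal P_d$ on the relevant
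coset of $K$, and let $\mu$ be its uniform probability measure. The subset has
at least $(d/n^2)^e$ points. Since the evaluations are independent, a coset of a
subgroup of order $p^{e-j}$ contains at most $(d+1)^{e-j}$ of them; compare
\cite{NieWang}. Thus
\begin{equation}\label{eq:spread}
  \mu(Hg)\le c_1d^{-j}\qquad
  \text{for all $g\in G$ and all $H\le K$ of index $p^j$.}
\end{equation}
Right translation and averaging preserve \eqref{eq:spread}.

\emph{Step 3: gaining the factor $A_1$.} Give $\tau+t_0$ packets to each of the
next $L$ words. We claim that the product of all $n+1+L$ sets meets more than
$(A_1d)^j$ right cosets of every $H<K$ of index $p^j>1$. The argument is an
$\ell^2$ form of the subadditivity argument of Erd\H os and Heilbronn \cite{EH}.

Fix $H$ and put $\langle\mu,\mu'\rangle=\sum_{Hg}\mu(Hg)\mu'(Hg)$, with the sum
over the right cosets of $H$ in $G$. Right translations are isometries, and
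initially $\|\mu\|^2\le c_1d^{-j}$. Suppose that the current measure satisfies
$\|\mu\|^2\ge A_1^{-n}d^{-j}$. We show that the next set $Y$ contains $y,y'$ with
\begin{equation}\label{eq:move}
  \|\mu y-\mu y'\|\ge\|\mu\|/k .
\end{equation}
For this we may translate $\mu$ on the left into $K$, replacing $H$ by a
conjugate. Lemma~\ref{lem:central} supplies $Z$ and at least $(T\tau/n^2)^a$
elements $z\in Z\cap(YY^{-1})^k$ that are distinct modulo $Z\cap H$. For
$g\in K$, the cosets $Hgz^{-1}=Hz^{-1}g$ are distinct and lie in $HZg$. Applying
\eqref{eq:spread} to $HZ$ gives $\sum_z\langle\mu z,\mu\rangle\le c_1d^{a-j}$.
By \eqref{eq:kappa}, some $z$ satisfies
\[
  \langle\mu z,\mu\rangle\le c_1(n^2L/T)^ad^{-j}\le\tfrac12\|\mu\|^2 .
\]
Hence $\|\mu z-\mu\|\ge\|\mu\|$. As $z$ is a product of $k$ elements of
$YY^{-1}$, the triangle inequality gives \eqref{eq:move}.

Replace $\mu$ by $(\mu y+\mu y')/2$. By the parallelogram law, this multiplies
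$\|\mu\|^2$ by at most $1-1/(4k^2)$. Once $\|\mu\|^2<A_1^{-n}d^{-j}$, simply
translate by one element of each remaining set. By \eqref{eq:kappa}, this
inequality holds after $L$ steps. The final measure is supported on the product
set, so Cauchy--Schwarz proves the claim.

\emph{Step 4: conclusion.} Steps 1--3 use at most
$((n+1)^2+2)d\le6n^2d\le t/n$ packets. Carry them out $e\le n$ times on
consecutive groups of words, so that $M=n(n+1+L)$ words suffice. By
Lemma~\ref{lem:zero}, the product of the $e$ resulting sets is $A_1d$-dense.
\end{proof}

\begin{theorem}[Order-value density]\label{thm:density}
For every integer $A\ge1$ there are $h,M,m$, depending only on $n$ and $A$, such
that $\Omega$ is $At$-dense in its coset of $[U,G]$ whenever $C$ contains
$t\ge m$ packets for $U$.
\end{theorem}

\begin{proof}
Assume $A\ge n^2$, put $b=n^2(n+1)$, and take $h,m,\eta$ from
Lemma~\ref{lem:short} applied with $4bA$. Say that $t_1$ is \emph{reached} if
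the assertion holds for $m\le t\le t_1$, with a number of words bounded in terms
of $n$ and $A$. If an integer $t_1\ge2m$ is reached, so is any bounded multiple
of it. Indeed, we can split $t$ into boundedly many integers between $m$ and
$t_1$, use separate words for each, and apply Lemma~\ref{lem:product}. In
particular $p$ is reached.

Suppose that a power $q\ge p$ of $p$ is reached. By \eqref{eq:olson}, the
indicator of a coset of $K^q$ in $K$ has additive degree at most $nq$. By
Lemma~\ref{lem:word}, it has degree at most $n^2q$. Hence $q$ packets give a set
of products $\Omega_1$ that meets every coset of $K^q$ in its coset of $K$. For
$q=p^n$ this is the whole coset, which proves the theorem for all $t\ge p^n$. It
therefore suffices to show that $pq$ is reached when $q<p^n$. By the first
paragraph, we need only treat $2bmq\le t\le\eta pq$.

We claim that any $bq$ packets for $U$ contain disjoint subsequences whose
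products generate $U^q$. Let $V<U^q$ be a proper subgroup, and let
$\lambda:qU^+\to\Fp$ be a nonzero additive homomorphism that vanishes on $V$. In
cyclic coordinates $x_i$ on $U^+$, it is the restriction of a linear combination
of the functions $\binom{x_i}{q}$, taken over the factors of order greater than
$q$. These functions have additive degree at most $q$. Multiplying by the
indicator of $qU^+$ gives a nonzero function on $U$ that is supported on
$U^q\setminus V$ and has degree at most $n(n+1)q$. So some subsequence of any
$n(n+1)q$ packets has a product in $U^q\setminus V$. At most $n$ repetitions
prove the claim.

Treat these subsequences as single letters. The packets not used for $\Omega_1$
then supply $\tau=\lfloor t/(2bq)\rfloor$ packets for $U^q$, where
$m\le\tau\le\eta p$. In the Lie ring, $[qU,G]=q[U,G]$, so $[U^q,G]=K^q$. Apply
Lemma~\ref{lem:short} to $U^q$ and to further words. Since $4bA\tau\ge At/q$, we
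obtain a set of products $\Omega_2$ that is $(At/q)$-dense in a coset of $K^q$.

The sets $x\Omega_2$ with $x\in\Omega_1$ occupy all cosets of $K^q$ in one coset
of $K$. Because $g^q-1=(g-1)^q$, we have $J_{K^q}\subseteq J_K^q$. A function of
degree at most $At$ thus has degree at most $At/q$ on each coset of $K^q$. If it
vanishes on $\Omega_1\Omega_2$, it is zero.
\end{proof}

\section{Cancelling the order defects}\label{sec:cancel}

Let $(g_i)_{i\in I}$ be a sequence over $G\setminus\{1\}$. For $B\subseteq I$
put $G_B=\langle g_i:i\in B\rangle$. The \emph{defect} of an ordering
$\mathbf w=(i_1,\ldots,i_l)$ of $B$ is
\[
  \varepsilon(\mathbf w)=g_{i_1}\cdots g_{i_l}-(g_{i_1}+\cdots+g_{i_l})\in G^+ .
\]

\begin{theorem}[Defect cancellation]\label{thm:cancel}
There is a constant $c_0=c_0(n)$ with the following property. One can choose
$\Lambda_B\in\Fp[G^+]$ for all $B\subseteq I$ so that $\Lambda_\varnothing=1$,
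each $\Lambda_B$ is a linear combination of elements
$X^{\varepsilon(\mathbf w)}$ with $\mathbf w$ an ordering of $B$, and
\[
  \widehat\Lambda_B:=\sum_{E\subseteq B}(-1)^{|E|}\Lambda_E\in J_{G^+}^{|B|}
  \qquad\text{whenever }|B|\ge c_0 .
\]
\end{theorem}

\begin{proof}
Take $h,M,m$ from Theorem~\ref{thm:density} with $A=2n^3$. Put $M_j=MR^{n-j}$
and $m_1=2(m+M_0\delta)$. If $|G_B|=p^j$, call an ordering of $B$ \emph{good} if
it is a concatenation of $M_j$ words that are rich in $G_B$. The empty ordering
is good.

\emph{Claim.} Let $\varnothing\ne D\subseteq B$ contain $t\ge m_1$ packets for
$U=G_D$, and put $K=[U,G_B]$. Let $\mathbf w$ be a good ordering of a set $E$
with $B\setminus D\subseteq E\subseteq B$. Then the defects of the good
orderings of $B$ include an additively $n^2t$-dense subset of
$\varepsilon(\mathbf w)+K$.

To prove this, let $|G_B|=p^j$, and replace every letter of $\mathbf w$ indexed
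by $D$ with $1$. If $G_E=G_B$, each of the $M_j$ resulting words has a rich
filling, namely the one that restores its letters. If $G_E\ne G_B$, there are at
least $RM_j$ words. Let $N$ be the normal closure of $U$ in $G_B$. Since
$G_EN=G_B$, the prefix products of each word have $h$-dense image in $G_B/N$.
Lemma~\ref{lem:enrich} combines these words into $M_j$ consecutive words that
have rich fillings.

In either case, Lemma~\ref{lem:generic} makes all $M_j$ words rich in $G_B$ by
inserting $\delta$ packets from $D$ into each. Delete the auxiliary letters $1$.
At least $t/2\ge m$ packets remain. Insert the rest of $D$ by
Theorem~\ref{thm:density}. This gives good orderings of $B$ whose products are
$n^3t$-dense in a coset of $K$, hence additively $n^2t$-dense by
Lemma~\ref{lem:word}. All these orderings agree with $\mathbf w$ on
$B\setminus D$. Modulo $K$ the terms of $D$ are central, and multiplication by a
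central element is addition. So all their defects lie in
$\varepsilon(\mathbf w)+K$, and the claim follows.

For nonempty $D\subseteq I$, let $t(D)$ be the largest number of packets for
$G_D$ contained in $D$. List the nonempty subsets of $I$, once and for all, in
an order in which $t$ is nonincreasing. For $B\ne\varnothing$, let $D_B$ be the
first set in the list that is contained in $B$, and put $t_B=t(D_B)$. Then
\begin{equation}\label{eq:stable}
  D_{B'}=D_B\quad\text{if }D_B\subseteq B'\subseteq B,
  \qquad\text{and}\qquad t_B\ge|B|/n^2 .
\end{equation}
The first statement is immediate. For the second, repeatedly remove from $B$ a
minimal subset that generates the same subgroup as all the remaining terms. Each
such subset has at most $n$ elements, so there are at least $|B|/n$ of them. The
subgroups they generate form a chain with at most $n$ distinct members, and one
of these occurs at least $|B|/n^2$ times.

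We define $\Lambda_B$ by induction on $|B|$, using only good orderings. Put
$\Lambda_\varnothing=1$, and put $\Lambda_B=0$ if $B\ne\varnothing$ and
$t_B<m_1$. Suppose that $t_B\ge m_1$ and $B\setminus D_B\subseteq E\subsetneq B$.
By the claim, each $X^{\varepsilon(\mathbf w)}$ used in $\Lambda_E$ is congruent
modulo $J_{G^+}^{n^2t_B}$ to a linear combination of elements
$X^{\varepsilon(\mathbf w')}$, where the $\mathbf w'$ are good orderings of $B$.
We can therefore choose $\Lambda_B$ so that
\begin{equation}\label{eq:interval}
  \sum_{B\setminus D_B\subseteq E\subseteq B}(-1)^{|E|}\Lambda_E
  \in J_{G^+}^{\,n^2t_B}.
\end{equation}

Now let $|B|\ge c_0:=n^2m_1$, so that $t_B\ge m_1$. Group the subsets
$E\subseteq B$ according to $F=E\setminus D_B$. By \eqref{eq:stable}, the part
of $\widehat\Lambda_B$ belonging to $F$ is exactly the sum \eqref{eq:interval}
for the set $F\cup D_B$. Every part thus lies in
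$J_{G^+}^{n^2t_B}\subseteq J_{G^+}^{|B|}$.
\end{proof}

\section{Finite $p$-groups}

We now drop the assumption that $p$ is large.

\begin{theorem}\label{thm:main}
For every $n$ there is a constant $c(n)$ such that, for every prime $p$ and
every group $G$ of order $p^n$ and class less than $p$,
\[
  \boxed{\dd(G)\le\dd(G^+)+c(n).}
\]
More generally, $\dd(G\times Q)\le\dd(G^+)+\dd(Q)+c(n)$ for every finite abelian
$p$-group $Q$.
\end{theorem}

\begin{proof}
We may assume $n\ge2$. Let $((g_i,a_i))_{i\in S}$ be a product-one-free sequence
over $G\times Q$.

Suppose first that $p$ is large enough for Theorem~\ref{thm:cancel}, and apply
that theorem to $I=\{i\in S:g_i\ne1\}$. Work in the commutative algebra
$\Fp[G^+\oplus Q]$, with augmentation ideal $J$. Put $x_i=X^{(g_i,a_i)}$ and
$x_E=\prod_{i\in E}x_i$, and consider
\[
  \Theta=\sum_{E\subseteq S}(-1)^{|E|}\Lambda_{E\cap I}\,x_E
  =\sum_{B\subseteq I}\widehat\Lambda_B\,x_B\prod_{i\in S\setminus B}(1-x_i).
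\]
To verify the second equality, insert the definition of $\widehat\Lambda_B$ and
use $x_i+(1-x_i)=1$.

By the definition of the defect, $\Lambda_{E\cap I}\,x_E$ is supported on the
products in $G\times Q$ of orderings of $E$. For $E\ne\varnothing$, none of these
is the identity. The identity therefore has coefficient $1$ in $\Theta$. On the
other hand, every summand of the second expression lies in $J^{|S|-c_0}$ if
$|S|\ge c_0$. By \eqref{eq:olson}, we obtain $|S|\le\dd(G^+)+\dd(Q)+c_0$.

For the finitely many remaining primes, $|G|$ is bounded in terms of $n$. In
$\Fp[G\times Q]$, the ordered product $\prod_i(1-(g_i,a_i))$ has coefficient $1$
at the identity. Since $J_G^{|G|}=0$, this forces $|S|<|G|+\dd(Q)$, and it
suffices to enlarge the constant.
\end{proof}

Recall that the Gao constant $\mathsf E(G)$ is the least length that forces a
product-one subsequence with exactly $|G|$ terms.

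\begin{corollary}\label{cor:main}
The constant $c(n)$ can be chosen so that the following hold for every prime
$p$.
\begin{enumerate}
\item[(a)] Every group $G$ of order $p^n$ and exponent $p$ satisfies
\[
  n(p-1)\le\dd(G)\le\mathsf E(G)-|G|\le n(p-1)+c(n).
\]
\item[(b)] For $r\ge2$, $k\ge1$ and $n=k\binom r2$,
\[
  0\le\dd\bigl(\UT_r(\mathbb Z/p^k\mathbb Z)\bigr)-\binom r2(p^k-1)\le c(n).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $1=G_0\lhd G_1\lhd\cdots\lhd G_s=G$ have cyclic factors of orders $q_i$,
generated by the images of elements $y_i$. The sequence with $q_i-1$ copies of
each $y_i$ is product-one-free, because a product whose largest index is $i$ is
nontrivial modulo $G_{i-1}$. A composition series gives the first inequality in
(a). Filtering by matrix entries, one superdiagonal after another, gives the
lower bound in (b). Appending $|G|-1$ copies of the identity to a
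product-one-free sequence shows that $\dd(G)\le\mathsf E(G)-|G|$.

For the upper bounds we may take $p$ large, since $\mathsf E(G)\le|G|^2$. In
(b), the logarithm identifies $G^+$ with the additive group of strictly upper
triangular matrices, and Theorem~\ref{thm:main} applies. In (a) we have
$G^+\cong C_p^n$. The case $n=1$ is the Erd\H os--Ginzburg--Ziv theorem, so let
$n\ge2$. Pair every term of a sequence with a fixed generator of $Q=C_{|G|}$. By
Theorem~\ref{thm:main}, any sequence of length $|G|+n(p-1)+c(n)$ has a nonempty
product-one subsequence whose length is divisible by $|G|$. For large $p$ the
sequence has fewer than $2|G|$ terms, so this length is $|G|$.
\end{proof}

\section{Concluding remarks}

The constant $c(n)$ given by the proof is effective but very large. The whole
loss occurs in Theorem~\ref{thm:cancel}, on subsequences with fewer than $c_0$
terms. We do not decide whether $\dd(G)=n(p-1)$ holds exactly for every group of
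order $p^n$ and exponent $p$. The triangle correction in \cite{VolkmannExtra}
shows that short subsequences are delicate already in class two.

In larger exponent, Theorem~\ref{thm:main} is sharp up to $c(n)$ whenever $G$
has a subnormal series whose factors are the cyclic direct factors of $G^+$. For
other groups we claim only the upper bound.

\end{document}
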